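# A short proof for online packing/covering LPs in random order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Molinaro showed that a stable packing/covering LP whose columns arrive in random order can be solved online, nearly optimally and with high probability, once its width is of order $\varepsilon^{-2}\log(m/\delta)$. We give a one-page proof that uses only the Chernoff bound and Markov's inequality. The proof also removes the stability assumption. A separate short argument obtains the stronger theorem while solving only about $\log(1/\varepsilon)$ offline LPs, as the original algorithm does.

## 1. Introduction

Let $\Delta=\{x\in\mathbb R^k_{\ge0}:\sum_\ell x_\ell\le1\}$. Consider a feasible LP with nonnegative data,

$$
\mathrm{OPT}=\max\Big\{\sum_{j=1}^n\pi^jx^j:\ \sum_{j=1}^nA^jx^j\le b,\quad \sum_{j=1}^nC^jx^j\ge d,\quad x^j\in\Delta\Big\},
$$

which has $m\ge1$ packing and covering constraints in total. An online algorithm knows $n,b,d$. The blocks $(\pi^j,A^j,C^j)$ arrive in uniformly random order, and $x^j$ must be fixed when block $j$ arrives.

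As in [GM], we take $b$, $d$ and OPT to be positive. We scale the constraints so that every entry of $b$ and $d$ is 1. Throughout, $0<\delta\le\varepsilon$, and we assume the generalized width condition of [GM]:

$$
\text{every entry of }A^j,\ C^j\text{ and }\pi^j/\mathrm{OPT}\text{ is at most }1/B,\qquad B=\frac{32\ln(m/\delta)}{\varepsilon^2}. \tag{W}
$$

Width $\Omega(\varepsilon^{-2}\log m)$ is necessary even without covering constraints [AWY].

### Known results

The LP is *$(\varepsilon,\sigma)$-stable* if replacing $d$ by $(1-\varepsilon)d$ raises the optimum by a factor of at most $1+\sigma\varepsilon$. The main theorem of Gupta and Molinaro is the following.

**Theorem** ([GM, Theorem 6.2], stated informally there as Theorem 1.2). *Let $\varepsilon$ be sufficiently small, assume (W), and let the LP be $(\varepsilon,\sigma)$-stable for a known $\sigma\in[1,1/(20\sqrt2\,\varepsilon)]$. There is an online algorithm that, with probability at least $1-23\delta\log(1/\varepsilon)$, satisfies the packing constraints, covers $(1-O(\varepsilon))d$, and earns $(1-O(\sigma\varepsilon))\mathrm{OPT}$.*

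Their proof has four layers:

1. An experts algorithm solves load balancing with signed loads. Its analysis uses a restart at half time, a maximal inequality for exchangeable variables, and Freedman's inequality.
2. LPs with known optimum are reduced to load balancing.
3. The optimum is estimated from a sample, using duality and stability.
4. A doubling scheme combines these steps, after showing that sampled LPs remain stable.

I know of no other proof of this theorem. Related work proves different statements:

- Kesselheim, Radke, Tönnis and Vöcking [KRTV] obtain the optimal width, with arbitrary profits, for packing LPs only and for expected profit.
- Agrawal and Devanur [AD] allow general convex constraints. Their regret bound depends on a trade-off parameter similar to $\sigma$, and its high-probability version loses a factor $\sqrt{\log n}$.
- Molinaro [M] treats load balancing, in expectation.
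- Zhang et al. [Z] treat two-sided constraints for i.i.d. arrivals under strict feasibility.
- Faw, Singla and Wang [FSW] use random-order algorithms as black boxes in other arrival models.

### What is new

**Theorem 1.** *Assume (W) and $\varepsilon\le1/7$. There is an online algorithm, given only $n,b,d,\varepsilon$, whose output satisfies*

$$
\sum_jA^jx^j\le b,\qquad \sum_jC^jx^j\ge(1-7\varepsilon)d,\qquad \sum_j\pi^jx^j\ge(1-7\varepsilon)\mathrm{OPT}
$$

*with probability at least $1-\delta$. The algorithm can be taken to be deterministic with fractional output, or randomized with integral output.*

This implies the theorem of [GM] under the same width condition. It needs no stability, and the factors $\sigma$ and $\log(1/\varepsilon)$ disappear. Sections 2 and 3 contain the entire proof, which uses none of the four layers above.

The algorithm solves an LP on the blocks seen so far and follows that solution on the newest block. This rule, and the idea of analyzing it backwards in time, are due to [KRTV]. We add two observations.

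- **Relax every constraint by its sampling error.** The restriction of the offline optimum is then usually feasible as it stands. We never need an upper bound on a sampled optimum, which is what stability provided in [GM].
- **Count bad times instead of excluding them.** An unrepresentative prefix costs only $1/n$ in conditional expectation. Markov's inequality for the number of such prefixes therefore replaces the maximal inequality of [GM] and the union bound over time of [AD].

The algorithm of Theorem 1 solves $n$ LPs, whereas that of [GM] solves about $\log(1/\varepsilon)$. Section 4 recovers this efficiency, again without stability. It is not needed for Theorem 1.

**Theorem 2.** *Assume (W) and $\varepsilon\le1/30$. A deterministic online algorithm with fractional output, given $n,b,d,\varepsilon,\delta$, achieves the guarantee of Theorem 1 with $30\varepsilon$ in place of $7\varepsilon$. It solves at most $\lceil\log_2(1/\varepsilon)\rceil$ LPs and otherwise uses $O(mk)$ arithmetic operations per arrival.*

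Both algorithms differ from the one in [GM]. We do not revisit that paper's further results on load balancing or on packing with unbounded profits.

## 2. The Chernoff bound

Put $q=e^{-\varepsilon^2B/4}=(\delta/m)^8$. The following bound is standard. We include its proof to fix the constants.

**Lemma 3.** *Let $X=X_1+\dots+X_N$ with each $X_r\in[0,1/B]$. Suppose that either*

1. *the $X_r$ are sampled without replacement from a fixed list, and $M=\mathbb EX$; or*
2. *the $X_r$ are adapted to a filtration $(\mathcal G_r)$, and $M=\sum_r\mathbb E[X_r\mid\mathcal G_{r-1}]$.*

*For constants $0\le\mu\le u$ with $u\ge\varepsilon^2$, each of the events*

$$
\{M\le\mu,\ X\ge\mu+\varepsilon\sqrt u\},\qquad \{M\ge\mu,\ X\le\mu-\varepsilon\sqrt u\}
$$

*has probability at most $q$.*

*Proof.* Take $\lambda=\varepsilon/(2\sqrt u)$ for the first event and $\lambda=-\varepsilon/(2\sqrt u)$ for the second. Let $c=e^\lambda-1\le\lambda+\lambda^2$. For $Y\in[0,1/B]$, convexity gives $\mathbb Ee^{\lambda BY}\le1+cB\,\mathbb EY\le e^{cB\,\mathbb EY}$. Hence

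$$\mathbb E\,e^{B(\lambda X-cM)}\le1.$$

In case 2 this follows by successive conditioning. In case 1 it follows because sampling with replacement can only increase the expectation of a continuous convex function of $X$ [H, Theorem 4].

Since $c$ has the sign of $\lambda$, on the event in question we have

$$\lambda X-cM\ge|\lambda|\varepsilon\sqrt u-(c-\lambda)\mu\ge|\lambda|\varepsilon\sqrt u-\lambda^2u=\varepsilon^2/4.$$

Apply Markov's inequality. ∎

## 3. Proof of Theorem 1

Let $j_t$ be the block that arrives at time $t$, and let $S_t=\{j_1,\dots,j_t\}$. Define

$$
\varepsilon_t=\varepsilon\sqrt{n/t},\qquad\text{so that}\qquad \frac1n\sum_{t=1}^n\varepsilon_t\le2\varepsilon. \tag{1}
$$

For a set $S$ of $t$ blocks, let $P(S)$ be the LP

$$
\max\Big\{\sum_{j\in S}\pi^jz^j:\ \sum_{j\in S}A^jz^j\le(1+\varepsilon_t)\frac tn\,b,\quad \sum_{j\in S}C^jz^j\ge(1-\varepsilon_t)\frac tn\,d,\quad z^j\in\Delta\Big\}.
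$$

Let $z(S)$ be an optimal solution, or zero if $P(S)$ is infeasible. Choose it as a function of the set $S$, regardless of arrival order. For example, sort the blocks by their data, call a deterministic solver, and average the solution over identical blocks.

> **Algorithm.** At time $t$, output $(1-3\varepsilon)\,z^{j_t}(S_t)$.
>
> For integral output, use fresh randomness to output instead a vector in $\{0,e_1,\dots,e_k\}$ with this mean.

In the analysis we regard $\pi^j/\mathrm{OPT}$ as one more covering row, with right-hand side 1. There are now $m+1$ rows, and a fixed offline optimum $x^*$ satisfies all of them.

**Step 1: few times are bad.** Call time $t$ *good* if $P(S_t)$ has a feasible solution of profit at least $(1-\varepsilon_t)\frac tn\mathrm{OPT}$, and *bad* otherwise.

If $t\le\varepsilon^2n$, then $\varepsilon_t\ge1$, and the zero solution shows that $t$ is good. For larger $t$, restrict $x^*$ to the uniformly random $t$-set $S_t$. Apply case 1 of Lemma 3 to each row with $\mu=u=t/n$, noting that $\varepsilon\sqrt u=\varepsilon_tt/n$. This gives

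$$
\Pr[t\text{ is bad}]\le(m+1)q. \tag{2}
$$

By Markov's inequality, there are at most $\varepsilon n$ bad times, except with probability $(m+1)q/\varepsilon$.

**Step 2: reveal the order backwards.** Fix a row, with coefficients $a^j\in[0,1/B]^k$. Let $X_t\in[0,1/B]$ be the algorithm's contribution to this row at time $t$.

Let $\mathcal F_t$ be generated by the arrivals and random choices after time $t$, so that $\mathcal F_n\subseteq\dots\subseteq\mathcal F_0$. The field $\mathcal F_t$ determines $S_t$. The output at time $t$ depends only on $S_t$, $j_t$ and the random choice at time $t$, so $X_t$ is $\mathcal F_{t-1}$-measurable. Given $\mathcal F_t$, the block $j_t$ is uniform in $S_t$. Therefore

$$
\mathbb E[X_t\mid\mathcal F_t]=\frac{1-3\varepsilon}{t}\sum_{j\in S_t}a^jz^j(S_t). \tag{3}
$$

Case 2 of Lemma 3 thus applies to the sequence $X_n,\dots,X_1$, with $X=\sum_tX_t$ and $M=\sum_t\mathbb E[X_t\mid\mathcal F_t]$.

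**Step 3: add up.** For a packing row, (3) is always at most $(1-3\varepsilon)(1+\varepsilon_t)/n$. By (1),

$$M\le(1-3\varepsilon)(1+2\varepsilon)\le1-\varepsilon.$$

Lemma 3 with $\mu=1-\varepsilon$ and $u=1$ gives $\Pr[X\ge1]\le q$.

For a covering row, including the profit row, (3) is at least $(1-3\varepsilon)(1-\varepsilon_t)/n$ at good times, and is nonnegative at bad times. Whenever at most $\varepsilon n$ times are bad, (1) gives

$$M\ge(1-3\varepsilon)(1-2\varepsilon-\varepsilon)\ge1-6\varepsilon.$$

Lemma 3 with $\mu=1-6\varepsilon$ and $u=1$ gives $\Pr[M\ge1-6\varepsilon,\ X\le1-7\varepsilon]\le q$. This bounds a joint event, so no conditioning on Step 1 is involved.

The total failure probability is at most $(m+1)q(1+1/\varepsilon)\le4mq/\delta\le\delta$. ∎

## 4. Few LP solves: proof of Theorem 2

Here we use the greedy multiplicative-weights rule of [DJSW, GM] and the doubling schedule of [AWY]. As in [AD], we sum the sampling errors of the sets of blocks yet to arrive. Counting bad times again replaces the maximal inequality. Stability is avoided by comparing each estimate with the optimum of a relaxed LP, rather than with OPT.

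### Violation of a profit target

For a target $V\in(0,\infty]$, define the vector of $m+1$ excesses

$$
g_V^j(x)=\Big(A^jx-\frac bn,\ \ \frac dn-C^jx,\ \ \frac1n-\frac{\pi^jx}V\Big).
$$

Condition (W) gives $\mathrm{OPT}\le n\,\mathrm{OPT}/B$, so $n\ge B$. Hence every coordinate of $g^j_V(x)$ lies in $[-1/B,1/B]$ when $V\ge\mathrm{OPT}$.

The least relative violation achievable on a set $S$ is

$$
v(S,V)=\min_{x^j\in\Delta}\ \max_i\ \frac n{|S|}\sum_{j\in S}g_V^j(x^j)_i.
$$

It is at most 1, by taking $x=0$. It is continuous and nondecreasing in $V$, and tends to 1 as $V\to\infty$. Also $v([n],\mathrm{OPT})=0$: the solution $x^*$ gives at most 0, and a negative value would contradict its optimality.

**Lemma 4.** *Fix $V\ge\mathrm{OPT}$, put $v=v([n],V)\in[0,1]$, and let $S$ be a uniformly random $t$-set.*

*(a) Except with probability $(m+1)q$, we have $v(S,V)\le v+2\varepsilon_t$.*

*(b) If $t\ge\varepsilon^2n$, then except with probability $q$, we have $v(S,V)>v-\varepsilon_t$.*

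*Proof.* (a) This is trivial if $\varepsilon_t\ge1$. Otherwise restrict a solution attaining $v$ to $S$. Apply Lemma 3 with $u=4t/n$, taking $\mu=(1+v)t/n$ for the packing rows and $\mu=(1-v)t/n$ for the others.

(b) As in [DJSW, GM], we sample a dual certificate. By the minimax theorem, some probability vector $p$ satisfies

$$v=\sum_{j=1}^n\min_{x\in\Delta}\langle p,g_V^j(x)\rangle.$$

The number $\kappa=n\langle p,g_V^j(0)\rangle$ is at most 1 and does not depend on $j$. Put

$$y_j=\max_{x\in\Delta}\langle p,\,g_V^j(0)-g_V^j(x)\rangle\in[0,1/B].$$

Then $\sum_jy_j=\kappa-v\le1$. By Lemma 3 with $\mu=(\kappa-v)t/n$ and $u=t/n$, except with probability $q$,

$$v(S,V)\ge\kappa-\frac nt\sum_{j\in S}y_j>v-\varepsilon_t.\qquad∎$$

### The algorithm

The *checkpoints* are the times $s=2^\ell\lceil\varepsilon n\rceil<n$ with $\ell\ge0$. There are at most $\lceil\log_2(1/\varepsilon)\rceil$ of them, and each has $\varepsilon_s\le\sqrt\varepsilon<1/2$.

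Start with target $\infty$ and weights $w^0=(1,\dots,1)\in\mathbb R^{m+1}$. At time $t$, let $V_t$ be the current target and do the following.

1. Choose $x_t\in\{0,e_1,\dots,e_k\}$ to minimize $\langle w^{t-1},g^{j_t}_{V_t}(x_t)\rangle$. Output $(1-15\varepsilon)x_t$.
2. Put $h^t=g^{j_t}_{V_t}(x_t)$ and $w^t_i=w^{t-1}_i(1+\varepsilon Bh^t_i)$.
3. If $t$ is a checkpoint, solve $P(S_t)$ and change the target to
$$\widehat V_t=\frac{\text{value of }P(S_t)}{(1-\varepsilon_t)\,t/n}.$$
If $P(S_t)$ is infeasible or has value zero, use $\widehat V_t=\infty$.

Let $R_t=\{j_t,\dots,j_n\}$ and $\eta_t=v(R_t,V_t)$.

### The targets are nearly attainable

For each checkpoint $s$, fix a nonrandom $U_s\ge\mathrm{OPT}$ with $v([n],U_s)=2\varepsilon_s$. It exists by continuity.

By (2) and Lemma 4(b), except with probability $(m+2)q$, time $s$ is good and $v(S_s,U_s)>\varepsilon_s$. Goodness gives $\widehat V_s\ge\mathrm{OPT}$ and $v(S_s,\widehat V_s)\le\varepsilon_s$. By monotonicity,

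$$
\mathrm{OPT}\le\widehat V_s\le U_s. \tag{4}
$$

For $t>\lceil\varepsilon n\rceil$, let $s$ be the last checkpoint before $t$. Then $t\le2s$, so $\varepsilon_s\le\sqrt2\,\varepsilon_t$. Call $t$ *exceptional* if $v(R_t,U_s)>2\varepsilon_s+2\varepsilon_{n-t+1}$. By Lemma 4(a) and Markov's inequality, at most $\varepsilon n$ times are exceptional, except with probability $(m+1)q/\varepsilon$.

Suppose this holds, and that (4) holds at every checkpoint. The first $\lceil\varepsilon n\rceil$ times and the exceptional times number at most $3\varepsilon n$, and each has $\eta_t\le1$. Every other time has $\eta_t\le2\sqrt2\,\varepsilon_t+2\varepsilon_{n-t+1}$. Using (1), we obtain

$$
V_t\ge\mathrm{OPT}\ \text{ for all }t,\qquad \frac1n\sum_t\eta_t\le(7+4\sqrt2)\varepsilon\le12.7\varepsilon. \tag{5}
$$

### The weights stay small

Let $I_t$ be the indicator that $V_1,\dots,V_t\ge\mathrm{OPT}$. The first $t-1$ arrivals determine $I_t$, $V_t$, $R_t$, $\eta_t$ and $w^{t-1}$. Given these arrivals, $j_t$ is uniform in $R_t$.

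If $I_t=1$, then $w^{t-1}$ and $w^t$ are positive. The choice $x_t$ minimizes an affine function over all of $\Delta$, so it does at least as well as a solution attaining $v(R_t,V_t)$. Hence

$$\mathbb E\big[\langle w^{t-1},h^t\rangle\mid j_1,\dots,j_{t-1}\big]\le\|w^{t-1}\|_1\,\eta_t/n.$$

Since $1+y\le e^y$, it follows that

$$Z_t=I_t\,\|w^t\|_1\exp\Big(-\frac{\varepsilon B}n\sum_{\tau\le t}\eta_\tau\Big)$$

is a nonnegative supermartingale with $Z_0=m+1$. By Markov's inequality, $Z_n\le1/q=e^{\varepsilon^2B/4}$, except with probability $(m+1)q$.

Together with (5), this gives $\ln w^n_i\le13\varepsilon^2B$ for every $i$. Using $\ln(1+y)\ge y-\varepsilon|y|$ for $|y|\le\varepsilon$, we conclude that

$$
\sum_t\big(h^t_i-\varepsilon|h^t_i|\big)\le13\varepsilon. \tag{6}
$$

Let $L$ be the total contribution of the unscaled vectors $x_t$ to row $i$. For the profit row this means $L=\sum_t\pi^{j_t}x_t/V_t$, which by (5) is at most their profit divided by OPT. In every row, $\sum_t|h^t_i|\le L+1$.

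- For a packing row, $\sum_th_i^t=L-1$. So (6) gives $L\le\frac{1+14\varepsilon}{1-\varepsilon}\le\frac1{1-15\varepsilon}$.
- For any other row, $\sum_th_i^t=1-L$. So (6) gives $L\ge\frac{1-14\varepsilon}{1+\varepsilon}\ge1-15\varepsilon$.

After scaling by $1-15\varepsilon$, the packing constraints hold, the coverage is at least $(1-30\varepsilon)d$, and the profit is at least $(1-30\varepsilon)\mathrm{OPT}$. There are at most $1/\varepsilon$ checkpoints, so the total failure probability is at most $3(m+2)q/\varepsilon\le9mq/\delta\le\delta$. ∎

**Remark (a known estimate).** Suppose we are given $O^*\le\mathrm{OPT}$ such that every profit coefficient is at most $O^*/B$. Keep $V_t=O^*$ throughout and solve no LPs. Step 1 of Section 3, applied to the reversed arrival order, gives $\frac1n\sum_t\eta_t\le3\varepsilon$, except with probability $(m+1)q/\varepsilon$. The weight argument, with $I_t\equiv1$, then gives the same feasibility guarantee and profit at least $(1-30\varepsilon)O^*$. Replacing $\varepsilon$ by $8\varepsilon$ recovers the LP-free result [GM, Theorem 4.1], in which $\mathrm{OPT}/2\le O^*\le\mathrm{OPT}$.
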